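\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\qed}{$\square$\bigskip}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\centerline{\bf LARGE 6-CONNECTED GRAPHS WITH NO LARGE}
\centerline{\bf 6-CONNECTED MINOR OF BOUNDED TREE-WIDTH}
\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\begin{quote}
We prove that for every $k\ge6$ there are arbitrarily large $k$-connected
graphs in which every $k$-connected minor on $m$ vertices has tree-width
$\Omega(\sqrt m)$. This is impossible for $k\le5$. Thus the unavoidable
$k$-connected minors of large $k$-connected graphs cannot all be periodic
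when $k\ge6$. The examples come from the large $6$-connected graphs of minor
crossing number three, which we determine completely. For large $n$ there is
one on $n$ vertices if and only if $n+12=x^2+xy+y^2$ for some integers $x,y$.
\end{quote}
\medskip

\section{Introduction}

Graphs are finite and simple unless we say otherwise. We write $G\backslash S$
for the result of deleting a set $S$ of vertices from $G$, and $G[S]$ for the
subgraph induced by $S$. A graph is {\em apex} if it can be made planar by
deleting one vertex. Our starting point is a conjecture of
J\o rgensen~\cite{Jor}.

\begin{conjecture}\label{con:jor}
A $6$-connected graph that is not apex has a $K_6$ minor.
\end{conjecture}

Kawarabayashi, Norine, Thomas and Wollan proved this for large graphs of
bounded tree-width in~\cite{KNTW1}, and then for all large graphs
in~\cite{KNTW2}. The analogue for $K_7$ minors in large $7$-connected graphs
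appeared recently in~\cite{Seven}. We do not settle Conjecture~\ref{con:jor},
which remains open for small graphs. Our subject is a general question about
the two-step approach.

The first step exploits repetition: a large graph of bounded tree-width has
many pieces that behave alike. Suppose that every large $k$-connected graph
had a large $k$-connected minor of bounded tree-width. Then any minor that is
forced in large $k$-connected graphs of bounded tree-width would be forced in
all large $k$-connected graphs. We show that this hope fails for every
$k\ge6$.

\begin{theorem}\label{main}
For every integer $k\ge6$ there are arbitrarily large $k$-connected graphs $G$
such that, for every $w$, every minor of $G$ with minimum degree at least $k$
and tree-width at most $w$ has at most $72(w+10)^2+k$ vertices.
\end{theorem}

Earlier results pointed the other way. Oporowski, Oxley and Thomas~\cite{OOT}
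found the unavoidable minors of large $3$-connected and internally
$4$-connected graphs. They form finitely many families, each of which is
periodic, in the sense that it is built by repeating one piece, and so has
bounded tree-width. Shantanam~\cite{Sha} found thirty explicit families for
$5$-connected graphs. For every $k$, Geelen and Joeris~\cite{GJ} showed that a
large $k$-connected set of vertices forces a large complete bipartite graph or
generalized wheel as a minor, but their minors need not be $k$-connected.
The closest negative result known to us is Kriesell's observation that for
$k\ge6$ one cannot always reduce a large $k$-connected graph to a smaller one
by a bounded number of contractions; see~\cite{Kri}. That rests on the
rigidity of $6$-regular triangulations of the torus, and we use the same kind
of rigidity. The torus does not give Theorem~\ref{main}, however, because it
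has arbitrarily large $6$-connected triangulations of bounded tree-width.

We deduce Theorem~\ref{main} from the study of one minor-closed class.
The {\em minor crossing number} of $G$, introduced by Bokal, Fijav\v z and
Mohar~\cite{BFM}, is the least crossing number of a graph that has $G$ as a
minor. Let $\omega=e^{2\pi i/3}$, and let $\E={\mathbb Z}[\omega]$ be the ring
of Eisenstein integers. In Section~\ref{sec:cap} we construct a graph $G_z$
for every $z\in\E$ with $|z|\ge20$.

\begin{theorem}\label{class}
Let $G$ be a graph on $n\ge3600$ vertices. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ has minimum degree at least six and minor crossing number at
most three,
\item[\rm(ii)] $G$ is $6$-connected and has minor crossing number at most
three,
\item[\rm(iii)] $G$ is isomorphic to $G_z$ for some $z\in\E$ with
$|z|^2=n+12$.
\end{enumerate}
\end{theorem}

The values of $|z|^2$ are the integers of the form $x^2+xy+y^2$. Thus whether a
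minor-closed class has a $6$-connected member on $n$ vertices can depend on the
prime factorization of $n+12$. Six is the least connectivity for which this
can happen. A set $N$ of positive integers is {\em eventually periodic} if
there is $p\ge1$ such that, for all large $n$, we have $n\in N$ if and only if
$n+p\in N$.

\begin{theorem}\label{threshold}
For every integer $k\ge1$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $k\le5$,
\item[\rm(ii)] every minor-closed class that contains arbitrarily large
$k$-connected graphs contains, for some $w$, arbitrarily large $k$-connected
graphs of tree-width at most $w$,
\item[\rm(iii)] in every minor-closed class the orders of the $k$-connected
graphs form an eventually periodic set.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. A planar triangulation is six edges short of
average degree six. After minors are taken, a crossing can make up for two of
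these edges, but no more. Three crossings are therefore just enough, and the
graph must look like the triangular lattice everywhere except at three cone
points, each carrying a third of the curvature of the sphere. A long thin tube
would need half of the curvature at each end, and three equal parts cannot be
divided in that way. It follows that every short cycle has a small side, and
so the tree-width is large. Moreover, a threefold cover branched at the cone
points is a flat torus with a rotation of order three, which brings in the
Eisenstein integers. This last step follows Thurston's description of
triangulations of non-negative curvature~\cite{Thu}.

In Section~\ref{sec:unfold} we replace the crossings by identifications of
vertices in a planar triangulation. In Section~\ref{sec:tw} we bound the
tree-width from below, using an isoperimetric inequality from~\cite{KNTW1}.
In Section~\ref{sec:cap} we construct the graphs $G_z$ and prove that they are
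$6$-connected, and in Section~\ref{sec:lattice} we prove Theorem~\ref{class}.
Theorems~\ref{main} and~\ref{threshold} are deduced in Section~\ref{sec:final}.

\section{Unfolding the crossings}\label{sec:unfold}

By a {\em triangulation} we mean a graph on at least four vertices drawn in the
sphere so that every face is bounded by a triangle. We will use the following
standard fact twice.

\begin{lemma}\label{sepcycle}
Let $T$ be a triangulation, let $S\subseteq V(T)$, and let $x,y$ belong to
different components of $T\backslash S$. Then some induced cycle of $T[S]$
separates $x$ from $y$ in the sphere.
\end{lemma}

\proof
Let $\cal F$ be the set of faces incident with a vertex of the component of
$T\backslash S$ that contains $x$. All faces at $x$ belong to $\cal F$, and no
face at $y$ does. The edges incident with exactly one member of $\cal F$ form a
subgraph of $T[S]$ with all degrees even, and a curve from $x$ to $y$ in
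general position crosses this subgraph an odd number of times. Hence some
cycle of $T[S]$ separates $x$ from $y$. A shortest such cycle is induced.~\qed

When we {\em identify} two vertices of a graph, we delete the resulting loops
and keep one edge from each parallel class. The edge count in the next lemma
is the one behind the lower bound on the minor crossing number in~\cite{BFM};
what we need is the case of equality.

\begin{lemma}\label{unfold}
Let $G$ be a non-null graph of minimum degree at least six and minor crossing
number at most three. Then $G$ is $6$-regular, and there exist a triangulation
$T$ and vertices $a_i,b_i,d_i\in V(T)$ for $i=1,2,3$ such that
\begin{enumerate}
\item[\rm(U1)] $b_i$ and $d_i$ are distinct and non-adjacent, and $a_i$ is
their only common neighbor, and
\item[\rm(U2)] $G$ is isomorphic to the graph obtained from $T$ by identifying
$b_i$ with $d_i$ for $i=1,2,3$.
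\end{enumerate}
\end{lemma}

\proof
Let $G'$ be a graph with a $G$ minor, drawn in the sphere with at most three
crossings. By passing to a subgraph we may assume that $G$ is obtained from
$G'$ by contracting edges. Place a new vertex $a$ at each crossing point, and
place new vertices $b,d$ on one of the two arcs through that point, close to
$a$ and on opposite sides of it. This gives a plane multigraph $P$.

If at each crossing we delete the edges $ab,ad$ and identify $b$ with $d$, then
$P$ becomes a subdivision of $G'$. Let $F$ be a set of edges of that
subdivision whose contraction gives $G$. Contract $F$ in $P$, simplify, and add
edges to obtain a triangulation $T$. Let $b_i,d_i$ be the images in $T$ of the
vertices $b,d$ at the $i$th crossing. If there is no $i$th crossing, let
$b_i=d_i$ be arbitrary. Then $b_i$ and $d_i$ are at distance at most two.
Since contractions and identifications commute, $G$ is a spanning subgraph of
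the graph $G^+$ obtained from $T$ by identifying $b_i$ with $d_i$ for
$i=1,2,3$.

Perform the identifications one at a time, in any order. They do not increase
distances. Identifying two distinct vertices at distance at most two removes
one vertex and at least one edge, and so increases $|E|-3|V|$ by at most two.
This quantity equals $-6$ for $T$, and hence $|E(G^+)|\le3|V(G)|$. On the other
hand $|E(G)|\ge3|V(G)|$. Thus $G=G^+$, the graph $G$ is $6$-regular, and each
identification removes exactly one vertex and exactly one edge. Any of the
three can be performed first, and adjacent vertices of $T$ have a common
neighbor. Now (U1) follows.~\qed

We call $T$, together with the sets $X_i=\{a_i,b_i,d_i\}$, an {\em unfolding}
of $G$. Each $X_i$ induces a path. The three sets need not be disjoint. As
in~\cite{KNTW1}, the {\em deficiency} of a set $A$ of vertices is
$\sum_{v\in A}\max\{6-\deg(v),0\}$.

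\begin{lemma}\label{deficiency}
In an unfolding $T$, every vertex other than $b_1,d_1,b_2,d_2,b_3,d_3$ has
degree at least six. If $X_i$ is disjoint from the other two sets $X_j$, then
it has deficiency at most five.
\end{lemma}

\proof
A vertex that is not identified with another has at least as many neighbors in
$T$ as in $G$. This proves the first assertion. Under the hypothesis of the
second, it applies to $a_i$. Furthermore, the vertex of $G$ formed from $b_i$
and $d_i$ has degree six, and so $\deg(b_i)+\deg(d_i)\ge7$ by (U1). If both
degrees are at most six, then the deficiency of $X_i$ is at most $12-7=5$.
Otherwise it is at most three, because $T$ has minimum degree at least
three.~\qed

\section{Bounding the tree-width from below}\label{sec:tw}

We need the following result of Kawarabayashi, Norine, Thomas and
Wollan~\cite[Theorem~7.3]{KNTW1}, which extends a theorem of DeVos and
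Seymour~\cite{DS}.

\begin{theorem}\label{disk}
Let a graph be drawn in a disk with exactly $\ell\ge3$ vertices on the
boundary. If the set of the remaining vertices has deficiency at most five,
then the graph has at most $\ell^2/2+3\ell/2-1$ vertices.
\end{theorem}

Let $T$ be an unfolding. A {\em frame} is a non-null connected subgraph $Q$ of
$T$ such that each $X_i$ is either contained in $V(Q)$ or disjoint from it. In
the latter case $X_i$ lies in a single face of $Q$. A face of $Q$ is
{\em major} if it contains $X_i$ for at least two indices $i$. Thus a frame has
at most one major face.

\begin{lemma}\label{frame}
Let $Q$ be a frame on $q$ vertices. Then at most $36q^2$ vertices of $T$ do not
lie in a major face of $Q$.
\end{lemma}

\proof
If $q\le2$, then $Q$ has only one face, and it is major. Let $q\ge3$, let $f$
be a face of $Q$ that is not major, and let $\ell\ge3$ be the length of its
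boundary walk. If $f$ contains some $X_i$, then the other two sets $X_j$ are
disjoint from $f$, and hence from $X_i$. By Lemma~\ref{deficiency} the set of
vertices of $T$ in $f$ has deficiency at most five.

Since $Q$ is connected, $f$ is an open disk. By cutting along the boundary walk
we draw the vertices in $f$, and the edges incident with them, in a closed disk
with $\ell$ boundary vertices, one for each occurrence of a vertex in the walk.
The resulting graph is simple, and the vertices in $f$ keep their degrees. By
Theorem~\ref{disk} there are at most $\ell^2$ vertices in $f$.

The lengths of the boundary walks of $Q$ add up to at most $6q-12$. The number
of vertices in question is therefore at most $q+(6q-12)^2\le36q^2$.~\qed

The only property of tree-width that we use in this section is the
following~\cite{GM2}: an $n$-vertex graph of tree-width at most $w$ has a set
of at most $w+1$ vertices whose deletion leaves no component with more than
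$n/2$ vertices.

\begin{theorem}\label{tw}
Every graph of minimum degree at least six, minor crossing number at most three
and tree-width at most $w$ has at most $72(w+10)^2$ vertices.
\end{theorem}

\proof
Let $G$ be such a graph on $n\ge1$ vertices, let $S_0$ be a set of at most
$w+1$ vertices as above, and let $T$ be an unfolding of $G$. Let $S$ consist of
$X_1\cup X_2\cup X_3$ and all vertices of $T$ whose image in $G$ belongs to
$S_0$. Then $|S|\le w+10$. Every component of $T\backslash S$ is a connected
subgraph of $G\backslash S_0$, and so has at most $n/2$ vertices.

Every component of $T[S]$ is a frame. Let $U$ be the set of vertices of $T$
that lie in a major face of each of these frames. Then $U\cap S=\emptyset$, and
$|V(T)-U|\le36|S|^2$ by Lemma~\ref{frame}. No cycle of $T[S]$ separates two
vertices of $U$, because a frame has at most one major face. By
Lemma~\ref{sepcycle} the set $U$ is contained in one component of
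$T\backslash S$. Thus $n\le|V(T)|\le n/2+36(w+10)^2$, as required.~\qed

\section{Capping a sphere with three holes}\label{sec:cap}

By the {\em lattice} we mean the tiling of $\C$ by equilateral triangles of
side one with vertex-set $\E$. Let $c=1/(1-\omega)=(2+\omega)/3$. This is the
center of the triangle with vertices $0,1,1+\omega$. The rotation about $c$
through $2\pi/3$ is $p\mapsto\omega p+1$, and so it preserves the lattice.

A {\em hexagon} is a closed region obtained from an equilateral triangle of
side eight, bounded by edges of the lattice, by cutting off a triangle of side
two at each corner. A hexagon is convex, and its sides have lengths
$2,4,2,4,2,4$. It has $18$ lattice vertices on its boundary and $18$ in its
interior. It contains the disk of radius $4/\sqrt3$ about its center, and is
contained in the disk of radius five.

Let $D$ be the hexagon obtained from the triangle with vertices $c+8c\omega^j$
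for $j=0,1,2$. It is the only hexagon with center $c$. Indeed, the only other
triangle of side eight with center $c$ and sides in the lattice directions is
the image of this one under $p\mapsto2c-p$, and $2c\notin\E$.

Let $z\in\E$ with $|z|\ge20$, and let $\Gamma_z$ be the group of all maps
$$p\mapsto c+\omega^j(p-c)+(1-\omega)ze\qquad(j\in\{0,1,2\},\ e\in\E).$$
Its elements other than the identity are translations of length at least
$\sqrt3|z|$, and the rotations of order three about the points of $c+z\E$. It
preserves the lattice, and it permutes the hexagons $D+ze$ ($e\in\E$) with
three orbits. These hexagons are pairwise at distance at least ten. Let $L_z$
be obtained from $\C$ by removing their interiors, and let $M_z=L_z/\Gamma_z$.

Every element of $\Gamma_z$ other than the identity moves every point of $L_z$
by at least four. Hence $M_z$ is a triangulated surface whose graph is simple.
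The torus $\C/(1-\omega)z\E$ has $3|z|^2$ vertices, and removing the interiors
of three hexagons from it leaves a threefold cover of $M_z$. Thus $M_z$ has
$|z|^2-18$ vertices and Euler characteristic $-1$, and its boundary consists of
three cycles of length six. It is therefore a sphere with three holes.

Each boundary cycle has two vertices, at distance two on the cycle, that are
incident with four triangles of $M_z$. We call them {\em corners}. The other
four vertices of the cycle are incident with three triangles. To {\em cap} the
cycle means to add two adjacent new vertices, to join one of them to all
vertices of the cycle except the first corner, and to join the other to all
vertices of the cycle except the second corner. The two new vertices form a
{\em cap}. We define $G_z$ to be the graph obtained from the graph of $M_z$ by
capping all three boundary cycles.

\begin{lemma}\label{basic}
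The graph $G_z$ is $6$-regular, has $|z|^2-12$ vertices, and has minor crossing
number at most three.
\end{lemma}

\proof
Only the last assertion needs proof. Let $h_1h_2\cdots h_6$ be a boundary cycle
with corners $h_1$ and $h_3$. In the hole that it bounds, draw without
crossings four vertices $p_1,p_2,p_3,p_4$ with neighborhoods
$$\{h_6,h_1,h_2\},\quad\{h_2,h_3,h_4\},\quad\{h_4,h_5\},\quad\{h_5,h_6\},$$
respectively. They appear in this order on a common face. Add the edges
$p_3p_4$, $p_1p_3$ and $p_2p_4$ so that the only crossing is between the last
two. Contracting $p_1p_3$ and $p_2p_4$ produces the cap. We do the same in all
three holes.~\qed

Let $F_z$ be the triangulation obtained from $M_z$ by placing one vertex,
called a {\em hub}, in each hole and joining it to the whole boundary cycle.
Equivalently, $F_z$ is obtained from $G_z$ by contracting the three caps.

\begin{lemma}\label{short}
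Let $C$ be an induced cycle of $F_z$ of length at most five that does not bound
a face. Then $V(C)$ is the set of neighbors of a boundary vertex of $M_z$ that
is not a corner.
\end{lemma}

\proof
Suppose first that $C$ contains no hub. Then $C$ lifts to a walk $W$ in $L_z$
from a vertex $p$ to $\gamma p$ for some $\gamma\in\Gamma_z$. Since $W$ has
length at most five, $\gamma$ is not a non-zero translation. If $\gamma$ is a
rotation of order three, then $W\cup\gamma W\cup\gamma^2W$ is a closed curve
with non-zero winding number about the center of a hexagon, and it avoids the
interior of that hexagon. By convexity its length is at least the perimeter
$18$, whereas it is at most $15$. So $\gamma$ is the identity, and $W$ is a
cycle of the lattice. A cycle of the lattice of length at most five encloses no
vertex, and hence no hexagon. Therefore $W$ bounds a triangle of $L_z$ or has a
chord in $L_z$, contrary to our assumptions on $C$.

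Thus $C$ contains a hub, and only one, because the hexagons are far apart.
Deleting it leaves a path of length at most three whose ends are on the
corresponding boundary cycle. Since $C$ is induced, no other vertex of the path
is on that cycle. The path lifts to a path $W$ in $L_z$ with both ends on the
boundary of the same hexagon $D'$, and otherwise disjoint from $D'$. The ends
are not consecutive on the boundary of $D'$, for otherwise $C$ would have a
chord or bound a face.

The boundary of $D'$ is an induced cycle of the lattice. The vertices outside
$D'$ with a neighbor in $D'$ form another induced cycle $R$. Each vertex of $R$
has either one neighbor or two consecutive neighbors on the boundary of $D'$,
and two consecutive vertices of $R$ have a common neighbor there. It follows
that $W$ has length three, say $W=prr'p'$, where $r$ and $r'$ have a common
neighbor $u$ on the boundary of $D'$, and that $p,p'$ are the two neighbors of
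$u$ on that boundary. Hence $u$ is incident with exactly three triangles of
$L_z$, and its image in $M_z$ is the required vertex.~\qed

\begin{lemma}\label{conn}
The graph $G_z$ is $6$-connected.
\end{lemma}

\proof
Suppose that $G_z\backslash S$ is disconnected, where $|S|\le5$. Every
non-empty subset of a cap has six neighbors outside itself. Hence every
component of $G_z\backslash S$ contains a vertex of $M_z$. Let $x,y$ be
vertices of $M_z$ in different components. Let $S'\subseteq V(F_z)$ consist of
the vertices of $S$ in $M_z$ and the hubs whose caps meet $S$. Then
$|S'|\le|S|$, and two vertices of $M_z$ that are joined by a path in
$F_z\backslash S'$ are also joined by a path in $G_z\backslash S$.

By Lemma~\ref{sepcycle} some induced cycle $C$ of $F_z[S']$ separates $x$ from
$y$. By Lemma~\ref{short}, $V(C)$ is the set of five neighbors of a boundary
vertex that is not a corner. That vertex is the only one on its side of $C$,
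and so we may assume that it is $x$. It also follows that $S'=V(C)$, and that
$S$ contains exactly one vertex of the cap adjacent to $x$.

Let $v$ be the other vertex of that cap. Then $v$ is adjacent to $x$ and to
four more vertices of the boundary cycle through $x$. Only two of those belong
to $C$; let $x'$ be one that does not. The vertices $x'$ and $y$ are on the
same side of $C$, and $C$ is the only cycle of $F_z[S']$. By
Lemma~\ref{sepcycle} they are joined by a path in $F_z\backslash S'$, and hence
in $G_z\backslash S$. Together with the path $xvx'$ this contradicts the choice
of $x$ and $y$.~\qed

\section{Recovering the lattice}\label{sec:lattice}

We now show that there are no other large examples. Let $M$ be a triangulated
sphere with three holes. We say that $M$ is {\em flat} if
\begin{enumerate}
\item[(F1)] every vertex not on the boundary is incident with six triangles,
and
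\item[(F2)] every boundary cycle has length six, two of its vertices at
distance two on the cycle are incident with four triangles, and the other four
are incident with three triangles.
\end{enumerate}
Corners and caps are defined as in the previous section.

\begin{lemma}\label{local}
Let $G$ be a graph on at least $3600$ vertices with minimum degree at least six
and minor crossing number at most three. Then $G$ is obtained from the graph of
a flat sphere with three holes by capping the three boundary cycles.
\end{lemma}

\proof
Let $T$ be an unfolding of $G$; then $|V(T)|>3600$. Suppose that two of the
sets $X_i$ are at distance at most three in $T$. Take their union with a
shortest path between them, and add the third set if it meets this union. The
result induces a frame on at most ten vertices with no major face, contrary to
Lemma~\ref{frame}. Thus the sets $X_i$ are pairwise at distance at least four.

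Since $G$ is $6$-regular, it follows from (U1) and (U2) that in $T$ we have
$\deg(a_i)=7$ and $\deg(b_i)+\deg(d_i)=7$, and that all other vertices have
degree six. Fix $i$. By symmetry we may assume that $\deg(b_i)=3$ and
$\deg(d_i)=4$.

Let $x_0,x_1,\ldots,x_6$ be the neighbors of $a_i$ in cyclic order, where
$x_0=b_i$. By (U1) the vertex $d_i$ is none of $x_1,x_2,x_5,x_6$, and so by
reversing the order if necessary we may assume that $d_i=x_3$. The neighbors of
$b_i$ are $x_6,a_i,x_1$. The neighbors of $d_i$, in cyclic order, are
$x_2,a_i,x_4,y$ for some vertex $y$. By (U1) we have $y\notin\{x_0,x_1,x_6\}$.
Also $y\ne x_5$, for otherwise $x_4$ would have degree three. Consequently
$$C_i=x_1\,x_2\,y\,x_4\,x_5\,x_6$$
is a cycle of length six. It bounds a disk $\Delta_i$ consisting of the ten
faces incident with $X_i$. The vertices $y$ and $x_5$ are incident with two of
those faces, and the other vertices of $C_i$ with three.

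The disks $\Delta_i$ are pairwise disjoint, and so removing their interiors
leaves a flat sphere with three holes. The corners of $C_i$ are $y$ and $x_5$.
In $G$ the vertex $a_i$ is adjacent to all vertices of $C_i$ except $y$. The
vertex formed from $b_i$ and $d_i$ is adjacent to $a_i$ and to all vertices of
$C_i$ except $x_5$. Thus these two vertices cap $C_i$.~\qed

\begin{lemma}\label{global}
Every flat sphere with three holes and at least $382$ vertices is isomorphic to
$M_z$ for some $z\in\E$ with $|z|\ge20$.
\end{lemma}

\proof
Let $M$ be such a surface. Its first homology group is generated by the three
coherently oriented boundary cycles, subject to the relation that their sum is
zero. Sending each of them to $1\in{\mathbb Z}/3{\mathbb Z}$ defines a
connected threefold cyclic cover of $M$. The cover is orientable, has Euler
characteristic $-3$, and has three boundary cycles, each of length $18$. On
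each of them the vertices incident with four triangles occur at consecutive
distances $2,4,2,4,2,4$. Glue a copy of $D$ to each boundary cycle, matching
the six corners of $D$ to those vertices.

We obtain a triangulated torus $\Sigma$ in which every vertex is incident with
six triangles. A generator of the covering group shifts each boundary cycle by
six edges, and so extends to an automorphism $\sigma$ of $\Sigma$ that rotates
each copy of $D$. The fixed points of $\sigma$ are the centers of the three
copies. In particular, $\sigma$ fixes no vertex.

Make all triangles of $\Sigma$ equilateral with side one. Then $\Sigma$ is a
flat torus, and its universal cover is the lattice. Thus $\Sigma=\C/\Lambda$
for some subgroup $\Lambda$ of $\E$, and we may choose coordinates so that one
of the three copies lifts to $D$ itself. Then $\sigma$ lifts to a rotation of
order three about $c$. This rotation normalizes the group of translations by
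$\Lambda$, and hence $\omega\Lambda=\Lambda$. So $\Lambda$ is an ideal of the
principal ideal domain $\E$, say $\Lambda=\lambda\E$.

Let $z=\lambda/(1-\omega)=\lambda c$. A point $p\in\C$ projects to a fixed
point of $\sigma$ if and only if $(1-\omega)(p-c)\in\Lambda$, that is, if and
only if $p\in c+z\E$. The group $c\E/\E$ has order three, and so $z$ is
congruent modulo $\E$ to $0$, $c$ or $-c$. In the last two cases one of $c-z$
and $c+z$ belongs to $\E$, and $\sigma$ fixes a vertex, a contradiction. Thus
$z\in\E$.

The lifts of the three copies of $D$ are hexagons centered at the points $c+ze$
for $e\in\E$. Since $D$ is the only hexagon with center $c$, they are the
hexagons $D+ze$. Counting the vertices of $\Sigma$ gives $3|z|^2=3|V(M)|+54$,
and so $|z|\ge20$. The translations by $\Lambda$ and the lift of $\sigma$
generate $\Gamma_z$. Hence $M$ is isomorphic to $L_z/\Gamma_z=M_z$.~\qed

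{\noindent\bf Proof of Theorem~\ref{class}.}
Clearly (ii) implies (i). By Lemmas~\ref{local} and~\ref{global}, a graph
satisfying (i) is isomorphic to some $G_z$, and then $|z|^2=n+12$ by
Lemma~\ref{basic}. Finally, (iii) implies (ii) by Lemmas~\ref{basic}
and~\ref{conn}.~\qed

\section{Other connectivities}\label{sec:final}

For $k\ge6$ let ${\cal C}_k$ be the class of graphs $H$ that have a set $A$ of
at most $k-6$ vertices such that $H\backslash A$ has minor crossing number at
most three. This class is minor-closed. Let $G_z^k$ be obtained from $G_z$ by
adding $k-6$ vertices, each adjacent to all other vertices. By
Lemmas~\ref{basic} and~\ref{conn} the graph $G_z^k$ is $k$-connected and belongs
to ${\cal C}_k$. It has $|z|^2+k-18$ vertices.

\bigskip
{\noindent\bf Proof of Theorem~\ref{main}.}
Let $H$ be a minor of $G_z^k$ with minimum degree at least $k$ and tree-width
at most $w$. Then $H\in{\cal C}_k$; let $A$ be as above. The graph
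$H\backslash A$ has minimum degree at least six, and hence it has at most
$72(w+10)^2$ vertices by Theorem~\ref{tw}.~\qed

Let us state the consequence for unavoidable minors precisely. For
$i=1,2,\ldots,s$ let $H^i_1,H^i_2,\ldots$ be a sequence of $k$-connected
graphs with $|V(H^i_m)|\ge m$. We say that these sequences form an
{\em unavoidable list} if, for every $m$, every sufficiently large
$k$-connected graph has one of $H^1_m,\ldots,H^s_m$ as a minor.

\begin{corollary}\label{list}
Let $k\ge6$. In every unavoidable list some sequence has infinitely many terms
that are obtained from graphs $G_z$ by adding $k-6$ vertices. Such a term on
$n$ vertices has tree-width at least $\sqrt{(n-k)/72}-10$.
\end{corollary}

\proof
For every $m$ some $H^i_m$ is a minor of some $G^k_z$, and so belongs to
${\cal C}_k$. One index $i$ occurs for infinitely many $m$. Let $H$ be such a
term, and let $A$ be as above. By Lemma~\ref{unfold} the graph $H\backslash A$
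is $6$-regular, and hence $|A|=k-6$. When $m$ is large, Theorems~\ref{class}
and~\ref{tw} apply to $H\backslash A$.~\qed

We do not know whether an unavoidable list exists for every $k$. It remains to
show that six is the threshold.

\bigskip
{\noindent\bf Proof of Theorem~\ref{threshold}.}
Let first $k\ge6$. The proof of Theorem~\ref{main} shows that ${\cal C}_k$
violates (ii). By Theorem~\ref{class} and the argument of
Corollary~\ref{list}, for large $n$ the class ${\cal C}_k$ has a $k$-connected
member on $n$ vertices if and only if $n-k+18$ is of the form $x^2+xy+y^2$.
There are infinitely many integers of that form, and so if (iii) held they
would include an infinite arithmetic progression. Let $p\equiv2\pmod3$ be a
prime that does not divide its difference. Then some term of the progression is
divisible by $p$ but not by $p^2$. This is impossible, because if $p$ divides
$x^2+xy+y^2$, then it divides both $x$ and $y$. Thus (iii) fails as well.

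Now let $k\le5$, and let $\cal C$ be a minor-closed class. Assume first that
some planar graph is not in $\cal C$. Then $\cal C$ has bounded
tree-width~\cite{GM5}, and so the conclusion of (ii) holds. Moreover, $\cal C$
is defined by finitely many excluded minors~\cite{GM20}, and hence its
$k$-connected members are the models of a sentence of monadic second-order
logic. Fischer and Makowsky~\cite{FM} proved that if the finite models of such
a sentence have bounded tree-width, then their orders form an eventually
periodic set. Thus the conclusion of (iii) holds.

We may therefore assume that $\cal C$ contains all planar graphs. By a theorem
of Do\v sli\'c~\cite{Dos}, stated in dual form, every triangulation with all
degrees five or six is $5$-connected. By a theorem of Gr\"unbaum and
Motzkin~\cite{GrMo} there is such a triangulation on $n$ vertices for every
$n\ge14$. This gives the conclusion of (iii). Finally, stack any positive number
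of pentagonal antiprisms and add a vertex in each of the two pentagonal faces,
adjacent to its five vertices. The resulting triangulations have all degrees
five or six and tree-width at most nine. This gives the conclusion
of~(ii).~\qed

\end{document}
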